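\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}^3}
\newcommand{\bard}{\bar{\partial}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\SN}{\mathbf{S}_N}

\begin{document}

\title[A short proof of FLRW stability]{A Short Proof of the Nonlinear Stability of the
Irrotational Euler-Einstein System with a Positive Cosmological Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodnianski and Speck proved that the Friedmann-Lema\^{\i}tre-Robertson-Walker solutions of the
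Euler-Einstein system with $\Lambda>0$ and $p=c_s^2\rho$, $0<c_s^2<1/3$, are future stable under
irrotational perturbations. We give a short, self-contained proof of this theorem in its original
gauge and at its original regularity, including geodesic completeness and all of the asymptotic
estimates. A scaling symmetry reduces the analysis of the nonlinear terms to a linearization at a
single point, and the linearized operators factor. Global existence then follows from one
inequality of the form $\frac{d}{dt}E\le Ce^{-qt}E$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A self-gravitating perfect fluid with zero vorticity and equation of state $p=c_s^2\rho$ is
described by a Lorentzian metric $g$ of signature $(-,+,+,+)$ and a potential $\Phi$ satisfying
\begin{subequations}\label{E:EE}
\begin{align}
 R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+\Lambda g_{\mu\nu}&=T_{\mu\nu},\\
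 D_\alpha(\sigma^sD^\alpha\Phi)&=0.
\end{align}
\end{subequations}
Here $D$ is the Levi-Civita connection, $s=(1-c_s^2)/(2c_s^2)$, and
\[
 \sigma=-g^{\alpha\beta}\partial_\alpha\Phi\,\partial_\beta\Phi>0,\qquad
 T_{\mu\nu}=2\sigma^s\partial_\mu\Phi\,\partial_\nu\Phi+\frac{\sigma^{s+1}}{s+1}g_{\mu\nu}.
\]
The pressure is $p=\sigma^{s+1}/(s+1)$ and the four-velocity is
$u_\mu=-\sigma^{-1/2}\partial_\mu\Phi$. The unknown is really the closed one-form $\partial\Phi$,
and $\Phi$ need only exist locally. We assume throughout that $\Lambda>0$ and that
\[
 \varkappa:=3c_s^2=\frac{3}{2s+1}\in(0,1).
\]
The system has a family of spatially homogeneous, exponentially expanding solutions, the
Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) solutions. The purpose of this article is to give a
simpler proof of the following results of Rodnianski and Speck \cite{RS}.

\begin{quote}
\textbf{Main Results.} Let $0<c_s<\sqrt{1/3}$, let $N\ge3$, and fix an FLRW solution on
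$[0,\infty)\times\T$ with positive density. Consider data for \eqref{E:EE} that are close to its
data, the metric in $H^{N+1}$ and the other fields in $H^N$. Then the solution exists on
$[0,\infty)\times\T$ in the wave coordinates of Section~\ref{SS:Wave} and remains close to the
background. The maximal globally hyperbolic development is future causally geodesically complete.
After rescaling, the components of $g$, $g^{-1}$, $\partial g$ and $\partial\Phi$ converge at
explicit exponential rates as $t\to\infty$.
\end{quote}

\begin{remark}
The precise statements are Theorems \ref{T:Global}, \ref{T:Complete} and \ref{T:Asymptotics}. They
contain Theorems 11.1, 11.2 and 12.1 of \cite{RS} (we use the numbering of the 2009 preprint). In
particular, global existence is proved for the same gauge-modified system, with no constraints
imposed on the data. The argument gives slightly more: the decay exponent $q$ may be any number less
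than $1$, instead of $q\le1/12$, and the asymptotics require $N\ge3$ instead of $N\ge5$.
\end{remark}

\begin{remark}
We use no result of \cite{RS}, and no global existence theorem. Apart from textbook differential
geometry and the Friedmann equations, we rely only on the local theory of hyperbolic equations and on
the inequalities in Appendix~\ref{A:Sobolev}.
\end{remark}

\subsection{Comparison with previous work}

The stability of de Sitter space was proved by Friedrich \cite{F86}, using his conformal field
equations. Ringstr\"om \cite{R08} introduced the wave coordinate approach to such problems, building
on the gauge source functions described in \cite{FR}. The gauge and the gauge correction terms that
we use are his, in the form given to them in \cite{RS}. So is the observation that they make the
linearized equations triangular.

The proof in \cite{RS} expands the nonlinearities explicitly and estimates them term by term. It
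uses wave energies with correction terms, a separate pointwise decay estimate for the fluid velocity,
and a hierarchy of integral inequalities that is analyzed on two time intervals. Further energies are
introduced to obtain the asymptotics. None of these steps appears below. The theorem was later
extended to fluids with vorticity by Speck \cite{S}, to radiation by L\"ubbe and Valiente Kroon
\cite{LV}, and to dust by Had\v{z}i\'c and Speck \cite{HS} and Friedrich \cite{F17}. Related results
in elliptic and parabolic gauges can be found in \cite{Mo} and \cite{FMO}.

The shortest earlier proof known to us is due to Oliynyk \cite{O}; see also \cite{LW}. It covers
vorticity and the endpoint $c_s^2=1/3$, which we do not treat. Oliynyk passes to a conformal metric in
a different wave gauge, splits the spatial metric into a densitized metric and a determinant
variable, and brings in a symmetric hyperbolic form of the conformal Euler equations. He then proves a
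general global existence theorem for symmetric hyperbolic systems that are singular in time, and
verifies its seven groups of structural hypotheses. Our argument needs no conformal or nonlinear
change of the metric variables, and the theorem on singular systems is replaced by the elementary
Lemma~\ref{L:Energy}. Two of our devices have counterparts in \cite{O}: we use a shifted time
derivative as an unknown, and we absorb quadratic terms into a damping term.

Finally, the idea of working in a rescaled frame and reading off decay rates from a model ODE is
central to the work of Hintz and Vasy \cite{HV} and Leimbacher \cite{L} on the vacuum equations. Those
works use a Nash-Moser iteration and many derivatives. We borrow their point of view, but we close the
estimates directly at $N=3$.

\subsection{Comments on the analysis}

Let $a(t)\approx e^t$ be the scale factor, in units where $\Lambda=3$. The proof rests on three
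observations.

First, the equations are invariant under constant linear changes of the spatial coordinates. When they
are written in the frame $\partial_t$, $a^{-1}\partial_j$, time therefore enters their coefficients
only through the decaying background density. They also have a family of exact solutions, one for each
constant spatial metric. Taylor's theorem about this family gives all that we need to know about the
nonlinear terms, and only the linear terms have to be computed.

Second, apart from one triangular coupling, each linearized metric equation has the form
\[
 (\partial_t+3)(\partial_t+\lambda)v=a^{-2}\Delta v,\qquad\lambda\in\{0,2\}.
\]
In the unknowns $y=(\partial_t+\lambda)v$ and $w=a^{-1}\bard v$, this is a first-order wave system in
which both unknowns are damped. The plain energy $\int y^2+|w|^2$ thus decays, and no correction term
is needed.

Third, the fluid obeys a system of the same form, in which only $w$ is damped, at the rate
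$1-\varkappa$. The fluid terms that are not integrable in time are quadratic in $w$, so the damping
absorbs them. This is where the global existence proof uses $c_s^2<1/3$.

\subsection{Outline of the structure of the paper}

\begin{itemize}
\item Sections \ref{S:Notation} and \ref{S:Background} fix the notation, the initial value problem,
and the background solutions.
\item In Section \ref{S:Modified}, we decompose the gauge-modified system and record its local theory.
\item In Section \ref{S:Energies}, we define the norm and prove the basic energy inequality.
\item In Section \ref{S:Global}, we prove global existence and geodesic completeness.
\item In Section \ref{S:Asymptotics}, we obtain the asymptotics by integrating scalar ODEs.
\end{itemize}

\section{Notation}\label{S:Notation}

Greek indices run over $0,1,2,3$, Latin indices run over $1,2,3$, and parentheses around indices
denote symmetrization. We use standard coordinates $x^j$ on $\T$ and write $t=x^0$. A dot denotes
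$\partial_t$, and $\bard$ denotes the spatial gradient. The Christoffel symbols and their contractions
are
\[
 \Gamma_{\alpha\mu\beta}=\tfrac12(\partial_\alpha g_{\mu\beta}+\partial_\beta g_{\mu\alpha}
 -\partial_\mu g_{\alpha\beta}),\qquad
 \Gamma^\mu_{\alpha\beta}=g^{\mu\nu}\Gamma_{\alpha\nu\beta},\qquad
 \Gamma_\mu=g^{\alpha\beta}\Gamma_{\alpha\mu\beta},\qquad\Gamma^\mu=g^{\mu\nu}\Gamma_\nu .
\]
We write $\|f\|_k^2=\sum_{|\vec\alpha|\le k}\int_{\T}|\partial_{\vec\alpha}f|^2\,dx$ for the
$H^k(\T)$ norm of a function or an array, where $\vec\alpha$ is a spatial multi-index.

We fix an integer $N\ge3$ and numbers $q\in(\frac12,1)$ and $c_1\ge1$. Constants $C$ may depend on
these and on the background solution, and $A\approx B$ means that $C^{-1}A\le B\le CA$.

\section{Initial Data and Background Solutions}\label{S:Background}

\subsection{The initial value problem}

Data for \eqref{E:EE} on $\Sigma=\T$ consist of a Riemannian metric $\bar g$, a symmetric two-tensor
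$\bar K$, a closed one-form $\bard\mathring\Phi$, and a function $\mathring\Psi$. They prescribe the
first and second fundamental forms of $\Sigma$, and the tangential and normal derivatives of $\Phi$.
Let $\hat N$ be the future unit normal, and set
\[
 \mathcal G_{\mu\nu}=R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+\Lambda g_{\mu\nu}-T_{\mu\nu}.
\]
By the Gauss and Codazzi equations, $\mathcal G(\hat N,\cdot)|_\Sigma$ is determined by the data. The
\emph{constraints} state that it vanishes.

\subsection{The FLRW solutions}

Fix $\bar\Psi>0$ and $a(0)>0$, and put $H=\sqrt{\Lambda/3}$. For every constant positive definite
matrix $h_{jk}$, the fields
\begin{equation}\label{E:FLRW}
 g=-dt^2+a^2(t)h_{jk}\,dx^jdx^k,\qquad\partial\Phi=\bar\Psi a^{-\varkappa}dt
\end{equation}
solve \eqref{E:EE}, provided that $\omega:=\dot a/a>0$ satisfies the Friedmann equations
\begin{equation}\label{E:Friedmann}
 \omega^2=H^2+\frac{2s+1}{3(s+1)}\bar\Psi^{2s+2}\,r,\qquad\dot\omega=-\bar\Psi^{2s+2}\,r,\qquad
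 r:=a^{-\varkappa(2s+2)}=a^{-3-\varkappa}.
\end{equation}
The first equation determines $a$ and implies the second. Note that $\omega$ and $\dot\omega$ are
smooth functions of $r\in[0,r(0)]$, and that $H\le\omega\le H+Cr$. It follows that $a\approx e^{Ht}$.
The metrics \eqref{E:FLRW} satisfy $\Gamma^\mu=3\omega\delta^\mu_0$.

\section{The Modified Irrotational Euler-Einstein System}\label{S:Modified}

\subsection{Wave coordinates}\label{SS:Wave}

The wave coordinate condition is $Q^\mu=0$, where $Q^\mu:=3\omega\delta_0^\mu-\Gamma^\mu$. The
\emph{modified system} of \cite[Section 5.1]{RS} is
\begin{subequations}\label{E:Mod}
\begin{align}
 R_{\mu\nu}+D_{(\mu}Q_{\nu)}+I_{\mu\nu}&=\Lambda g_{\mu\nu}+\check T_{\mu\nu},\label{E:Modg}\\
 D_\alpha(\sigma^sD^\alpha\Phi)&=\sigma^sQ^\alpha\partial_\alpha\Phi,\label{E:ModPhi}
\end{align}
\end{subequations}
where $\check T_{\mu\nu}=T_{\mu\nu}-\frac12g_{\mu\nu}g^{\alpha\beta}T_{\alpha\beta}$ and
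\[
 I_{00}=-2\omega Q^0,\qquad I_{0j}=I_{j0}=2\omega Q_j,\qquad I_{jk}=0 .
\]
It reduces to \eqref{E:EE} when $Q=0$. Recall the classical coordinate formula (see, e.g.,
\cite[Chapter 14]{R09})
\begin{gather*}
 R_{\mu\nu}=-\tfrac12g^{\alpha\beta}\partial_\alpha\partial_\beta g_{\mu\nu}
 +D_{(\mu}\Gamma_{\nu)}+A_{\mu\nu},\\
 A_{\mu\nu}:=g^{\alpha\beta}g^{\kappa\lambda}\big(\partial_\alpha g_{\mu\kappa}\,
 \partial_\beta g_{\nu\lambda}-\Gamma_{\alpha\mu\kappa}\Gamma_{\beta\nu\lambda}\big),
\end{gather*}
in which $\Gamma_\nu$ is differentiated as if it were a one-form. The tensor
$2D_{(\mu}\Gamma_{\nu)}+2D_{(\mu}Q_{\nu)}$ is the Lie derivative of $g$ along $3\omega\partial_t$.
With $M^{\alpha\beta}:=g^{\alpha\beta}-2su^\alpha u^\beta$, the system \eqref{E:Mod} therefore reads
\begin{subequations}\label{E:Wave}
\begin{align}
 g^{\alpha\beta}\partial_\alpha\partial_\beta g_{\mu\nu}
 &=3\omega\partial_tg_{\mu\nu}+6\dot\omega\,g_{0(\mu}\delta^0_{\nu)}
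 +2\big(A_{\mu\nu}+I_{\mu\nu}-\Lambda g_{\mu\nu}-\check T_{\mu\nu}\big),\label{E:Waveg}\\
 M^{\alpha\beta}\partial_\alpha\partial_\beta\Phi
 &=3\omega\partial_t\Phi+s\sqrt\sigma\,u^\alpha u^\beta u^\lambda\partial_\lambda g_{\alpha\beta}.
 \label{E:WavePhi}
\end{align}
\end{subequations}

The substitution $(t,g,\Phi,a)\mapsto(Ht,H^2g,H^{s/(s+1)}\Phi,Ha)$ preserves the form of
\eqref{E:EE}, \eqref{E:FLRW} and \eqref{E:Mod}, and it replaces $\Lambda$ by $3$. It changes our norms
only by constant factors. \textbf{From now on we assume that $H=1$}, so that
\[
 \omega\ge1,\qquad a\approx e^t,\qquad r\le Ce^{-3t}.
\]
Theorems \ref{T:Global}, \ref{T:Complete} and \ref{T:Asymptotics} are phrased so that they hold as
stated for every $\Lambda>0$.

\subsection{Decomposition of the modified system}

Let $X_j=a^{-1}\partial_j$, and let $G_{\mu\nu}$ be the components of $g$ in the frame
$(\partial_t,X_j)$. We name them as follows, and we rescale $\partial\Phi$ in the same frame:
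\begin{gather*}
 n_0=G_{00}+1=g_{00}+1,\qquad n_j=G_{0j}=a^{-1}g_{0j},\qquad h_{jk}=G_{jk}=a^{-2}g_{jk},\\
 \psi_0=a^\varkappa\partial_t\Phi,\qquad\psi_j=a^\varkappa X_j\Phi,\qquad
 \vec\psi=(\psi_1,\psi_2,\psi_3).
\end{gather*}
The inverses of $G_{\mu\nu}$ and $h_{jk}$ are denoted by $G^{\mu\nu}$ and $h^{jk}$. The arrays
\[
 W=(n,\ \dot n,\ X_jn,\ \dot h,\ X_jh),\qquad\chi=(\psi_0-\bar\Psi,\ \vec\psi),\qquad Z=(W,\vec\psi)
\]
vanish on all of the solutions \eqref{E:FLRW}. For a small number $\delta_0>0$, let
\[
 \cU=\big\{(h,W,\chi):\ (2c_1)^{-1}\delta_{jk}<h_{jk}<2c_1\delta_{jk},\ |W|+|\chi|<\delta_0\big\},
 \qquad\cK=[0,r(0)]\times\overline{\cU},
\]
where the inequalities for $h$ are between quadratic forms.

We write $\cO(z)$ for any finite sum of components of $z$, each multiplied by a smooth function of
$(r,h,W,\chi)\in\cK$. Similarly, $\cO(z^2)$ is such a sum of products of two components, and
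$\cO(z,z')=\cO(z)+\cO(z')$. Let $z$ be any collection of the variables $r,W,\chi$. By Taylor's formula
with integral remainder, a smooth function on $\cK$ is $\cO(z)$ if it vanishes at $z=0$, and it is
$\cO(z^2)$ if it vanishes there to second order.

\begin{proposition}\label{P:Decomposition}\textbf{(Decomposition of the equations)}
If $\delta_0$ is small enough, then for fields with values in $\cU$ the system \eqref{E:Mod} takes the
form
\begin{subequations}\label{E:Dec}
\begin{align}
 (\partial_t+3)(\partial_t+2)n_\mu&=\cL n_\mu+2\gamma_\mu+\triangle_{0\mu},\label{E:n}\\
 (\partial_t+3)\partial_th_{jk}&=\cL h_{jk}+\triangle_{jk},\label{E:h}\\
 \partial_t\psi_0&=2\hat b^jX_j\psi_0+\hat m^{jk}X_j\psi_k+\triangle_\Phi,\label{E:psi}
\end{align}
\end{subequations}
where $\cL=2b^jX_j\partial_t+m^{jk}X_jX_k$, $\gamma_0=0$, and
$\gamma_j=h^{kl}(X_kh_{lj}-\frac12X_jh_{kl})$. The coefficients $b,m$ are smooth functions of $G$, and
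$\hat b,\hat m$ are smooth functions of $(G,\psi)$. The matrices $m$ and $\hat m$ are symmetric and
uniformly positive definite, and
\begin{equation}\label{E:Errors}
 b=\cO(n),\qquad\hat b=\cO(Z),\qquad\triangle_{\mu\nu}=\cO(W^2,rW,r\chi),\qquad
 \triangle_\Phi=\cO(n_0,\dot n_0,Z^2).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Freezing the scale.} Every term in \eqref{E:Wave} transforms as a tensor under constant
linear changes of the spatial coordinates. To study the equations at a time $t_0$, we may therefore use
the \emph{frozen coordinates} $(t,a(t_0)x^j)$. In these coordinates the metric components are
$(a/a(t_0))^\ell G_{\mu\nu}$, where $\ell$ is the number of spatial indices among $\mu,\nu$. Hence at
$t=t_0$,
\begin{equation}\label{E:Frozen}
 g_{\mu\nu}=G_{\mu\nu},\qquad\partial_jg_{\mu\nu}=X_jG_{\mu\nu},\qquad
 \partial_tg_{\mu\nu}=\dot G_{\mu\nu}+\ell\omega G_{\mu\nu},\qquad
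 \partial_\mu\Phi=a^{-\varkappa}\psi_\mu .
\end{equation}
With $b^j=-G^{0j}/G^{00}$ and $m^{jk}=-G^{jk}/G^{00}$, we also have
\begin{equation}\label{E:FrozenBox}
 g^{\alpha\beta}\partial_\alpha\partial_\beta g_{\mu\nu}
 =G^{00}\big\{\partial_t^2-\cL+2\ell\omega\partial_t+\ell^2\omega^2+\ell\dot\omega\big\}G_{\mu\nu}
 +2\ell\omega G^{0j}X_jG_{\mu\nu}.
\end{equation}
The tensor $\check T$ is homogeneous of degree $2s+2$ in $\partial\Phi$, so it equals $r$ times a
smooth function of $(G,\psi)$. Thus \eqref{E:Waveg} is equivalent to
\[
 (\partial_t^2-\cL)G_{\mu\nu}=F_{\mu\nu}(r,h,W,\chi),
\]
where $F$ is smooth on $\cK$, and $F|_{r=0}$ does not depend on $\chi$.

\smallskip
\emph{Step 2: Taylor expansion.} The fields \eqref{E:FLRW} solve \eqref{E:Mod} for every constant $h$,
and $r(t)$ takes every value in $(0,r(0)]$. Hence $F(r,h,0,0)=0$ on $\cK$. It follows that
$F-F|_{r=0}=r\,\cO(W,\chi)$, and that $F|_{r=0}$ equals its linear part in $W$ up to $\cO(W^2)$.
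Equations \eqref{E:n} and \eqref{E:h} thus reduce to the claim that, at $r=0$,
\begin{equation}\label{E:Linear}
 F_{0\mu}\equiv-5\dot n_\mu-6n_\mu+2\gamma_\mu,\qquad F_{jk}\equiv-3\dot h_{jk},
\end{equation}
where $\equiv$ denotes equality up to terms quadratic in $W$. Both sides of \eqref{E:Linear} are
covariant under linear changes of the $x^j$. It therefore suffices to check the claim at a point where
$h_{jk}=\delta_{jk}$.

\smallskip
\emph{Step 3: The linearization.} At $r=0$ we have $\omega=1$, $\dot\omega=0$ and $\check T=0$. In this
step, repeated spatial indices are summed regardless of their position. By \eqref{E:Frozen},
\begin{gather*}
 g^{00}\equiv-1-n_0,\quad g^{0j}\equiv n_j,\quad g^{jk}\equiv\delta_{jk},\quad
 \partial_tg_{0j}=\dot n_j+n_j,\quad\partial_tg_{jk}=2\delta_{jk}+\dot h_{jk},\\
 \Gamma_{000}=\tfrac12\dot n_0,\qquad\Gamma_{00j}=\tfrac12X_jn_0,\qquad
 \Gamma_{0j0}=\dot n_j+n_j-\tfrac12X_jn_0,\qquad\Gamma_{ljl}=\gamma_j,\\
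 \Gamma_{0jk}=\delta_{jk}+\tfrac12(\dot h_{jk}+X_kn_j-X_jn_k),\qquad
 \Gamma_{j0k}=-\delta_{jk}+\tfrac12(X_jn_k+X_kn_j-\dot h_{jk}).
\end{gather*}
Put $z=\Gamma_{l0l}+3$. Among the first derivatives and Christoffel symbols, only $\partial_tg_{jk}$,
$\Gamma_{0jk}=\Gamma_{kj0}$ and $\Gamma_{j0k}$ are nonzero at $W=0$. Discarding all products with two
factors that vanish at $W=0$, we find that
\begin{align*}
 A_{00}&\equiv-\Gamma_{k0l}\Gamma_{k0l}\equiv-3+2z,\\
 A_{0j}&\equiv-\partial_tg_{0k}\,\partial_tg_{jk}+2\Gamma_{00k}\Gamma_{0jk}-\Gamma_{k0l}\Gamma_{kjl}
 -2g^{0l}\Gamma_{l0k}\Gamma_{0jk}\equiv-2\dot n_j+X_jn_0+\gamma_j,\\
 A_{jk}&\equiv g^{00}(\partial_tg_{jl}\,\partial_tg_{kl}-2\Gamma_{0jl}\Gamma_{0kl})
 \equiv2g^{00}\delta_{jk}-2\dot h_{jk},\\
 \Gamma^0&\equiv g^{00}(\Gamma_{l0l}-\Gamma_{000})\equiv3+3n_0+\tfrac12\dot n_0-z,\\
 \Gamma_j&\equiv-\Gamma_{0j0}+2g^{0l}\Gamma_{0jl}+\Gamma_{ljl}
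 \equiv-\dot n_j+n_j+\tfrac12X_jn_0+\gamma_j .
\end{align*}
Since $I_{00}=2(\Gamma^0-3)$ and $I_{0j}=2(3n_j-\Gamma_j)$, this gives
\[
 A_{00}+I_{00}\equiv-3+6n_0+\dot n_0,\qquad A_{0j}+I_{0j}\equiv4n_j-\gamma_j .
\]
We now equate \eqref{E:FrozenBox} with the right-hand side of \eqref{E:Waveg}, which is
$3\partial_tg_{\mu\nu}+2(A_{\mu\nu}+I_{\mu\nu})-6g_{\mu\nu}$. Using $G^{00}F\equiv-F$, we obtain
\begin{align*}
 -F_{00}&\equiv5\dot n_0+6n_0,\\
 -F_{0j}-2\dot n_j-n_j&\equiv3\dot n_j+5n_j-2\gamma_j,\\
 -F_{jk}-4\dot h_{jk}+4g^{00}\delta_{jk}&\equiv-\dot h_{jk}+4g^{00}\delta_{jk}.
\end{align*}
This is \eqref{E:Linear}.

\smallskip
\emph{Step 4: The fluid.} We return to general $r$ and $h$. In frozen coordinates, $u$ and $M$ are
smooth functions of $(G,\psi)$, and so is $a^\varkappa\sqrt\sigma$. Moreover,
\[
 a^\varkappa\partial_t^2\Phi=\dot\psi_0-\varkappa\omega\psi_0,\qquad
 a^\varkappa\partial_j\partial_t\Phi=X_j\psi_0,\qquad
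 a^\varkappa\partial_j\partial_k\Phi=X_j\psi_k .
\]
Thus \eqref{E:WavePhi} becomes \eqref{E:psi}, with $\hat b^j=-M^{0j}/M^{00}$,
$\hat m^{jk}=-M^{jk}/M^{00}$, and
\[
 \triangle_\Phi=\omega\psi_0\Big(\varkappa+\frac{3}{M^{00}}\Big)
 +\frac{s\,a^\varkappa\sqrt\sigma}{M^{00}}\,u^\alpha u^\beta u^\lambda\partial_\lambda g_{\alpha\beta}.
\]
Both $G^{0j}$ and $u^j$ vanish when $Z=0$, so $\hat b=\cO(Z)$. The identities $g(u,u)=-1$ and
$G^{0\alpha}G_{\alpha0}=1$ show that $(u^0)^2$ and $-G^{00}$ both equal $1+\cO(n_0,Z^2)$. Hence
$M^{00}=-(2s+1)+\cO(n_0,Z^2)$. Since $\varkappa=3/(2s+1)$, the first term of $\triangle_\Phi$ is
$\cO(n_0,Z^2)$. In the second term, $\partial_\lambda g_{\alpha\beta}=\cO(W)$ except for
$\partial_tg_{jk}$, which is multiplied by $u^ju^k$. Every summand is therefore $\cO(Z^2)$, apart from
$(u^0)^3\dot n_0$. This proves \eqref{E:Errors}.

Finally, at $W=\chi=0$ we have $G^{00}=-1$, $\sigma>0$, $M^{00}<0$, $m^{jk}=h^{jk}$ and
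$\hat m^{jk}=c_s^2h^{jk}$. If $\delta_0$ is small, then $G$ is Lorentzian on $\cK$ with $G_{00}<0$, all
of the expressions above are smooth there, and $m,\hat m$ are positive definite.
\end{proof}

We now write \eqref{E:Dec} in first-order form. For each component $v$ of $n$ or $h$, put
\begin{equation}\label{E:yw}
 y=(\partial_t+\lambda)v,\qquad w_j=X_jv,
\end{equation}
with $\lambda=2$ for $n$ and $\lambda=0$ for $h$. For the fluid, put $(y,w)=\chi$. We have
$[\partial_t,X_j]=-\omega X_j$, and $\partial\Phi$ is closed. Hence every pair $(y,w)$ solves a system
\begin{equation}\label{E:Block}
 \partial_ty+d_1y=2b^jX_jy+m^{jk}X_jw_k+f,\qquad\partial_tw_j+d_2w_j=X_jy,
\end{equation}
where $(b,m)$ is replaced by $(\hat b,\hat m)$ for the fluid, and the other coefficients are as
follows:
\begin{equation}\label{E:Table}
\begin{array}{c|ccc}
 &d_1&d_2&f\\\hline
 h_{jk}&3&\omega&\triangle_{jk}\\
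 n_\mu&3&\omega+2&2\gamma_\mu+\triangle_{0\mu}-4b^jw_j\\
 \text{fluid}&0&(1-\varkappa)\omega&\triangle_\Phi
\end{array}
\end{equation}
Note that $b^jw_j=\cO(W^2)$. Note also that $W$ is related to $n$ and the metric pairs $(y,w)$ by a
constant invertible linear map.

\subsection{Classical local existence}

We use the following standard theorem \cite{K}, \cite[Chapter 2]{Ma}, \cite[Chapter 16]{T}. Consider a
system $B^0(t,U)\partial_tU=B^j(t,U)\partial_jU+B(t,U)$ on $\T$, where the coefficients are smooth for
$U$ in an open set, the $B^\mu$ are symmetric, and $B^0$ is positive definite. If $N\ge3$, then $H^N$
data with values in that set launch a unique solution in $C^0_tH^N\cap C^1_tH^{N-1}$ on a maximal
interval $[0,T_{max})$. If $T_{max}<\infty$, then either $\|U\|_N$ is unbounded or the values of $U$ are
not contained in a compact subset of the open set.

\begin{proposition}\label{P:Local}\textbf{(Local existence and continuation)}
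Prescribe $g_{\mu\nu}$, $\partial_tg_{\mu\nu}$ and $\partial_\mu\Phi$ at $t=0$, with $\bard\Phi$
closed. Assume that $(h,W,\chi)|_{t=0}$ lies in $H^N$ and takes values in $\cU$. Then \eqref{E:Mod} has
a unique solution with $(h,W,\chi)\in C^0_tH^N\cap C^1_tH^{N-1}$ and values in $\cU$ on a maximal
interval $[0,T_{max})$. If $(h,W,\chi)$ remains bounded in $H^N$ and within a compact subset of $\cU$,
then $T_{max}=\infty$.
\end{proposition}

\begin{proof}
Treat $v$, $y$, $w$ as independent unknowns, and solve the systems \eqref{E:Block} together with
$\partial_tv=y-\lambda v$. This system is symmetric hyperbolic once each equation for $w$ is multiplied
by the corresponding matrix $m$ or $\hat m$. The quantities $w_j-X_jv$ and
$\partial_j\psi_k-\partial_k\psi_j$ vanish initially and solve $(\partial_t+d_2)(\cdot)=0$, so they
vanish for all $t$. The equation for $\psi_j$ then shows that
$a^{-\varkappa}(\psi_0\,dt+a\psi_j\,dx^j)$ is closed. We have thus solved \eqref{E:Dec}.
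\end{proof}

By \eqref{E:Dec}, we have $g\in C^k_tH^{N+1-k}$ for $0\le k\le3$. In particular, $g$ is $C^2$ and
$\partial\Phi$ is $C^1$.

\subsection{Preservation of the wave coordinate condition}

Given data for \eqref{E:EE}, we define data for \eqref{E:Mod} by setting, at $t=0$,
\begin{equation}\label{E:Data}
\begin{gathered}
 g_{00}=-1,\qquad g_{0j}=0,\qquad g_{jk}=\bar g_{jk},\qquad\partial_t\Phi=\mathring\Psi,\qquad
 \bard\Phi=\bard\mathring\Phi,\\
 \partial_tg_{00}=6\omega-2\bar g^{jk}\bar K_{jk},\qquad\partial_tg_{0j}=\bar g^{kl}\Gamma_{kjl},\qquad
 \partial_tg_{jk}=2\bar K_{jk}.
\end{gathered}
\end{equation}
These choices give $\Gamma_0=-3\omega$ and $\Gamma_j=0$, so that $Q|_{t=0}=0$. The following argument
is due to Choquet-Bruhat \cite{CB}.

\begin{proposition}\label{P:Gauge}\textbf{(Preservation of wave coordinates)}
If the data satisfy the constraints, then the solution of \eqref{E:Mod} with data \eqref{E:Data} has
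$Q=0$, and hence solves \eqref{E:EE}.
\end{proposition}

\begin{proof}
Reversing the trace in \eqref{E:Modg} gives
\[
 -\mathcal G_{\mu\nu}=D_{(\mu}Q_{\nu)}+I_{\mu\nu}
 -\tfrac12g_{\mu\nu}\big(D^\alpha Q_\alpha+I^\alpha{}_\alpha\big).
\]
At $t=0$ this yields $\mathcal G_{0\nu}=-\frac12\partial_tQ_\nu$, so the constraints imply that
$\partial_tQ|_{t=0}=0$. We now take the divergence. We use the Bianchi identity, the identity
$D^\mu T_{\mu\nu}=2D_\alpha(\sigma^sD^\alpha\Phi)\partial_\nu\Phi$, and \eqref{E:ModPhi}, and we obtain
\[
 D^\mu D_\mu Q_\nu+R_\nu{}^\mu Q_\mu+2D^\mu I_{\mu\nu}-D_\nu I^\mu{}_\mu
 =4\sigma^sQ^\alpha\partial_\alpha\Phi\,\partial_\nu\Phi .
\]
This is a linear homogeneous system of wave equations for $Q\in\bigcap_{k\le2}C^k_tH^{3-k}$. Its
principal coefficients are $C^2$, its other coefficients are continuous, and its data vanish. The
standard $H^1$ energy estimate gives $Q=0$.
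\end{proof}

\section{Norms and Energies}\label{S:Energies}

\subsection{The norm}

We measure the size of the perturbation by
\begin{equation}\label{E:Norm}
 \SN(t):=a^q\|W\|_N+\|\bard h\|_{N-1}+\|\chi\|_N .
\end{equation}
Up to equivalence, $\sup_{[0,t]}\SN$ is the norm of \cite[Section 6.1]{RS}, except that our exponent $q$
is larger. All choices of $q$ give equivalent norms at $t=0$, so a larger $q$ only strengthens the
conclusions.

Suppose that $c_1^{-1}\delta_{jk}\le h_{jk}(0)\le c_1\delta_{jk}$. For the data \eqref{E:Data}, we have
\begin{equation}\label{E:DataSize}
 \SN(0)\le C\big(\|\bard\bar g\|_N+\|\bar K-\omega(0)\bar g\|_N+\|\bard\mathring\Phi\|_N
 +\|\mathring\Psi-a(0)^{-\varkappa}\bar\Psi\|_N\big)
\end{equation}
whenever the sum in parentheses is at most $1$.

\subsection{The basic energy inequality}

To a system \eqref{E:Block} we associate
\[
 \|w\|_{N,m}^2=\sum_{|\vec\alpha|\le N}\int_{\T}m^{jk}\,\partial_{\vec\alpha}w_j\,
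 \partial_{\vec\alpha}w_k\,dx,\qquad\cE=\|y\|_N^2+\|w\|_{N,m}^2 .
\]

\begin{lemma}\label{L:Energy}
Let $(y,w)\in C^0_tH^N\cap C^1_tH^{N-1}$ solve \eqref{E:Block}, where $d_1,d_2$ depend only on $t$.
Assume that $b$ and $m$ are bounded in $H^N$, and that $m$ is $C^1$, symmetric and uniformly positive
definite. Then
\[
 \tfrac12\dot\cE\le-d_1\|y\|_N^2-\big(d_2-C\|\dot m\|_{L^\infty}\big)\|w\|_{N,m}^2
 +\|y\|_N\|f\|_N+Ca^{-1}\cE .
\]
\end{lemma}

\begin{proof}
Let $y'=\partial_{\vec\alpha}y$ and $w'=\partial_{\vec\alpha}w$. Apply $\partial_{\vec\alpha}$ to the two
equations, multiply them by $y'$ and $m^{jk}w'_k$ respectively, and add. The result is
\begin{align*}
 \tfrac12\partial_t\big(y'^2+m^{jk}w'_jw'_k\big)
 ={}&-d_1y'^2-\big(d_2m^{jk}-\tfrac12\dot m^{jk}\big)w'_jw'_k+y'\partial_{\vec\alpha}f\\
 &+a^{-1}\big\{b^j\partial_j(y'^2)+m^{jk}\partial_j(y'w'_k)\big\}\\
 &+a^{-1}y'\big\{2[\partial_{\vec\alpha},b^j]\partial_jy+[\partial_{\vec\alpha},m^{jk}]\partial_jw_k\big\}.
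\end{align*}
Integrate over $\T$ and sum over $|\vec\alpha|\le N$. The second line contributes at most $Ca^{-1}\cE$,
by integration by parts and $H^N\subset C^1$. So does the third line, by \eqref{E:Commutator}. At top
order, the calculation is justified by Friedrichs mollifiers in the usual way.
\end{proof}

\section{Global Existence}\label{S:Global}

\subsection{The global existence theorem}

\begin{theorem}\label{T:Global}\textbf{(Global existence)}
Let $0<c_s<\sqrt{1/3}$, $N\ge3$, $q\in(\frac12,1)$ and $c_1\ge1$. There exist $\epsilon_0>0$ and $C$
with the following property. Consider data for the modified system \eqref{E:Mod}, which need not satisfy
the constraints or the wave coordinate condition. Assume that
\[
 c_1^{-1}\delta_{jk}\le h_{jk}(0)\le c_1\delta_{jk},\qquad\epsilon:=\SN(0)\le\epsilon_0 .
\]
Then the solution exists on $[0,\infty)\times\T$, and
\[
 \SN(t)+\|h(t)-h(0)\|_N\le C\epsilon\qquad\text{for all }t\ge0 .
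\]
\end{theorem}

\begin{proof}
Let $\delta>0$ be small, and let $\epsilon_0$ be small compared with $\delta$. Let
$[0,T)\subset[0,T_{max})$ be the largest interval on which
\begin{equation}\label{E:Bootstrap}
 e^{qt}\|W\|_N+\|\chi\|_N+\|h-h(0)\|_N\le\delta .
\end{equation}
On this interval the solution lies in a fixed compact subset of $\cU$, and $\|h\|_N\le C$. By
\eqref{E:Moser}, every smooth function on $\cK$ is bounded in $H^N$ along the solution. Hence
Lemma~\ref{L:Energy} applies to each system in \eqref{E:Table}. The constants below do not depend on
$\delta$ or $T$. By \eqref{E:Errors} and \eqref{E:Product},
\begin{equation}\label{E:ErrorBounds}
 \|\triangle_{\mu\nu}\|_N+\|b^jw_j\|_N\le C\big(e^{-qt}\|W\|_N+e^{-3t}\|\chi\|_N\big),\qquad
 \|\triangle_\Phi\|_N\le C\big(\|W\|_N+\|\vec\psi\|_N^2\big).
\end{equation}
Since $\dot G=\cO(W)$, and since $\|\dot\psi\|_{L^\infty}\le C\delta$ by \eqref{E:Block}, we also have
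\begin{equation}\label{E:mdot}
 \|\partial_tm\|_{L^\infty}\le Ce^{-qt},\qquad\|\partial_t\hat m\|_{L^\infty}\le C\delta .
\end{equation}

Let $E_h$ be the sum of the energies $\cE$ of the components of $h$. Let $E_n$ be $\|n\|_N^2$ plus the
corresponding sum for $n$, and let $E_\Phi$ be the energy $\cE$ of the fluid. Then
$E_h+E_n\approx\|W\|_N^2$ and $E_\Phi\approx\|\chi\|_N^2$. We put
\[
 B=e^{2qt}\|W\|_N^2+\|\chi\|_N^2 .
\]

\smallskip
\emph{The metric.} By \eqref{E:ErrorBounds} and \eqref{E:mdot}, all of the error terms in
Lemma~\ref{L:Energy}, other than the one containing $\gamma$, are bounded by
\[
 C\big(e^{-qt}\|W\|_N^2+e^{-3t}\|W\|_N\|\chi\|_N\big)\le Ce^{-3qt}B .
\]
For $h$ we have $d_1,d_2\ge1$, so
\begin{equation}\label{E:Eh}
 \tfrac12\dot E_h\le-E_h+Ce^{-3qt}B .
\end{equation}
For $n$ we have $d_1,d_2\ge3$ and $\dot n=y-2n$, so
\[
 \tfrac12\dot E_n\le-3\big(E_n-\|n\|_N^2\big)-2\|n\|_N^2
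 +\|y\|_N\big(\|n\|_N+2\|\gamma\|_N\big)+Ce^{-3qt}B .
\]
The third term is at most $2\|y\|_N^2+\|n\|_N^2+\|\gamma\|_N^2$. Since $\gamma=\cO(X_jh)$, there is a
constant $C_1$ such that $\|\gamma\|_N^2\le C_1E_h$. Therefore
\begin{equation}\label{E:En}
 \tfrac12\dot E_n\le-E_n+C_1E_h+Ce^{-3qt}B .
\end{equation}

\smallskip
\emph{The fluid.} Here $d_1=0$ and $d_2\ge1-\varkappa>0$, and \eqref{E:ErrorBounds} gives
$\|\chi\|_N\|\triangle_\Phi\|_N\le Ce^{-qt}B+C\delta\|\vec\psi\|_N^2$. Hence
\begin{equation}\label{E:EPhi}
 \tfrac12\dot E_\Phi\le-(1-\varkappa-C\delta)\|\vec\psi\|_{N,\hat m}^2+Ce^{-qt}B\le Ce^{-qt}B,
\end{equation}
once $\delta$ has been fixed small enough.

\smallskip
\emph{Conclusion.} Define
\[
 E=e^{2qt}\Big(E_h+\frac{1-q}{C_1}E_n\Big)+E_\Phi\approx B .
\]
With this weight, the term $C_1E_h$ in \eqref{E:En} is cancelled by the part of the damping in
\eqref{E:Eh} that remains after differentiating $e^{2qt}$. Thus \eqref{E:Eh}--\eqref{E:EPhi} give
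\[
 \dot E\le Ce^{-qt}E .
\]
Since $e^{-qt}$ is integrable, $E(t)\le CE(0)\le C\epsilon^2$. Consequently
$\|h(t)-h(0)\|_N\le\int_0^t\|W\|_N\,d\tau\le C\epsilon$. The left-hand side of \eqref{E:Bootstrap} is
therefore at most $C\epsilon$, which is less than $\delta/2$ if $\epsilon_0$ is small. By continuity
$T=T_{max}$, and by Proposition~\ref{P:Local} $T_{max}=\infty$. The bounds just obtained, together with
$\|\bard h(0)\|_{N-1}\le\epsilon$, give the stated estimate.
\end{proof}

\subsection{Future geodesic completeness}

The argument in this subsection is Ringstr\"om's \cite[Propositions 3 and 4]{R08}, carried out in
frozen coordinates.

\begin{theorem}\label{T:Complete}\textbf{(Future geodesic completeness)}
Let $g$ be given by Theorem~\ref{T:Global}, with $\partial_t$ future-directed. Along every
future-directed causal curve $\tau\mapsto(t(\tau),x(\tau))$ we have $dt/d\tau>0$, and the length of
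$x(\tau)$ with respect to $g_{jk}(0)$ is at most $C$. If the curve is future-inextendible, then
$t\to\infty$ along it. The spacetime $([0,\infty)\times\T,g)$ is future causally geodesically complete.

If the data are given by \eqref{E:Data} and satisfy the constraints, then this spacetime solves
\eqref{E:EE}, and it is the entire future of $\Sigma$ in the maximal globally hyperbolic development.
\end{theorem}

\begin{proof}
Let a prime denote $d/d\tau$, and let $V=(t',ax')$ be the velocity in the frame $(\partial_t,X_j)$.
Causality means that
\[
 h_{jk}V^jV^k\le(1-n_0)(V^0)^2-2n_jV^0V^j,
\]
which implies $|V|\le C|t'|$. Hence $t'$ does not vanish for any causal vector. It is positive for
$\partial_t$, and therefore on the whole future cone. It follows that $|x'|\le Ca^{-1}t'$, so the
spatial length is at most $C\int_0^\infty a^{-1}dt\le C$. In particular, a causal curve on which $t$
stays bounded has endpoints. Thus $t\to\infty$ along future-inextendible curves, and the slices of
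constant $t$ are Cauchy hypersurfaces.

Now let the curve be an affinely parametrized geodesic. In frozen coordinates its velocity is $V$. By
\eqref{E:Frozen}, we have $\Gamma^0_{jk}=\omega h_{jk}+\cO(W)$ and $\Gamma^0_{0\mu}=\cO(W)$. Therefore
\[
 t''=-\Gamma^0_{\alpha\beta}V^\alpha V^\beta\le-\omega h_{jk}V^jV^k+C|W||V|^2\le Ce^{-qt}(t')^2 .
\]
So $(\log t')'\le Ce^{-qt}t'$, and integration shows that $t'$ is bounded above. Since $t\to\infty$ along
a maximally extended geodesic, its affine parameter is unbounded.

If the constraints hold, then Proposition~\ref{P:Gauge} shows that our spacetime is a globally
hyperbolic development of the data. It therefore embeds in the maximal one \cite{CBG}. Every point to
the future of $\Sigma$ in the latter lies on a timelike geodesic issuing from $\Sigma$. This geodesic is
future complete in our spacetime, so it never leaves it.
\end{proof}

\section{Asymptotics}\label{S:Asymptotics}

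Let $K_{jk}$ denote the second fundamental form of the slices of constant $t$.

\begin{theorem}\label{T:Asymptotics}\textbf{(Asymptotics)}
Under the hypotheses of Theorem~\ref{T:Global}, there exist on $\T$ a Riemannian metric
$h^\infty_{jk}$ with inverse $h_\infty^{jk}$, a function $\Psi_\infty$, and a closed one-form
$\bard\Phi_\infty$, such that
\[
 \|h^\infty-h(0)\|_N+\|\Psi_\infty-\bar\Psi\|_{N-1}+\|\bard\Phi_\infty\|_{N-1}\le C\epsilon
\]
and such that the following estimates hold for all $t\ge0$.
\begin{enumerate}
\item[(i)] Each of the quantities
\begin{gather*}
 a^{-2}g_{jk}-h^\infty_{jk},\qquad a^{-2}\partial_tg_{jk}-2\omega h^\infty_{jk},\qquad
 \partial_tg_{00}+2\omega(g_{00}+1),\\
 a^2g^{jk}-h_\infty^{jk},\qquad a^2\partial_tg^{jk}+2\omega h_\infty^{jk},\qquad g^{0j}
\end{gather*}
is bounded by $C\epsilon a^{-q}$ in $H^N$, and by $C\epsilon a^{-2}$ in $H^{N-2}$.
\item[(ii)] Each of the quantities $g_{00}+1$, $\partial_tg_{00}$, $g^{00}+1$ and
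$a^{-2}K_{jk}-\omega h^\infty_{jk}$ is bounded by $C\epsilon a^{-q}$ in $H^N$, and by
$C\epsilon(1+t)a^{-2}$ in $H^{N-2}$.
\item[(iii)] With
$\gamma^\infty_j=h_\infty^{kl}(\partial_kh^\infty_{lj}-\frac12\partial_jh^\infty_{kl})$,
\[
 \|g_{0j}-H^{-1}\gamma_j^\infty\|_{N-2}+\|\partial_tg_{0j}\|_{N-2}\le C\epsilon(1+t)a^{-1}.
\]
\item[(iv)] We have $\|\bard\Phi-\bard\Phi_\infty\|_{N-1}\le C\epsilon a^{-\varkappa}$, and
\[
 \|a^\varkappa\partial_t\Phi-\Psi_\infty\|_{N-1}\le C\epsilon a^{-(1-\varkappa)},\qquad
 \|a^\varkappa\partial_t\Phi-\Psi_\infty\|_{N-2}\le C\epsilon a^{-2(1-\varkappa)}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The exponent called $q$ in \cite{RS} is at most $\min\{\frac1{12},\frac23(1-\varkappa)\}$, and
$a\approx e^{Ht}$. Hence (i)--(iv) imply each of the estimates of \cite[Theorem 12.1]{RS}.
\end{remark}

\begin{proof}
We repeatedly use the following fact, which is immediate from Duhamel's formula. If
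$\|z(0)\|_k\le C\epsilon$ and $\|(\partial_t+c)z\|_k\le C\epsilon a^{-\beta}$, then
\begin{equation}\label{E:ODE}
 \|z\|_k\le C\epsilon a^{-\beta}\quad\text{if }\beta<c,\qquad
 \|z\|_k\le C\epsilon(1+t)a^{-\beta}\quad\text{if }\beta=c .
\end{equation}
We regard \eqref{E:n} and \eqref{E:h} as ODEs in $t$ whose sources are $2\gamma$ and
$J_{\mu\nu}:=\cL G_{\mu\nu}+\triangle_{\mu\nu}$. By \eqref{E:Errors} and \eqref{E:Product},
\begin{equation}\label{E:J}
 \|J\|_k\le C\big(a^{-1}\|W\|_{k+1}+\|W\|_{N-1}^2+\epsilon a^{-3}\big)\qquad(k=N-2,\ N-1).
\end{equation}

\smallskip
\emph{Improved decay of $W$.} Theorem~\ref{T:Global} gives $\|W\|_N\le C\epsilon a^{-q}$ with
$q>\frac12$, so $\|J\|_{N-1}\le C\epsilon a^{-1}$. It also gives $\|\bard G\|_{N-1}\le C\epsilon$, so
$X_jG$ and $\gamma$ are bounded by $C\epsilon a^{-1}$ in $H^{N-1}$. We apply \eqref{E:ODE} to $\dot h$,
to $\dot n+2n$, and then to $n$, and we obtain
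\begin{equation}\label{E:W1}
 \|W\|_{N-1}\le C\epsilon a^{-1}.
\end{equation}
Now \eqref{E:J} gives $\|J\|_{N-2}\le C\epsilon a^{-2}$. Since $\gamma_0=0$, \eqref{E:ODE} and
\eqref{E:W1} yield
\begin{equation}\label{E:W2}
 \|\dot h\|_{N-2}+\|\dot n_0+2n_0\|_{N-2}+\|X_jn\|_{N-2}\le C\epsilon a^{-2},\qquad
 \|n_0\|_{N-2}\le C\epsilon(1+t)a^{-2}.
\end{equation}

\smallskip
\emph{Proofs of (i) and (ii).} Let $h^\infty=h(0)+\int_0^\infty\dot h\,dt$. Then $h-h^\infty$ is bounded
by $C\epsilon a^{-q}$, $C\epsilon a^{-1}$ and $C\epsilon a^{-2}$ in $H^N$, $H^{N-1}$ and $H^{N-2}$
respectively. The same bounds hold for $h^{jk}-h_\infty^{jk}$. Inverting $G$ gives
\begin{gather*}
 a^2g^{jk}=G^{jk}=h^{jk}+\cO(n^2),\qquad\partial_tG^{jk}=\cO(\dot h,W^2),\\
 g^{0j}=a^{-1}\cO(n),\qquad g^{00}+1=\cO(n_0,n^2).
\end{gather*}
Next, $K_{jk}=(-g^{00})^{-1/2}\Gamma^0_{jk}$. Evaluating this in frozen coordinates, we find that
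\begin{align*}
 a^{-2}K_{jk}&=(-G^{00})^{1/2}\big(\omega h_{jk}+\tfrac12\dot h_{jk}-X_{(j}n_{k)}\big)+\cO(W^2)\\
 &=\omega h_{jk}+\cO(n_0,\dot h,X_ln,W^2).
\end{align*}
Finally, $a^{-2}\partial_tg_{jk}=\dot h_{jk}+2\omega h_{jk}$,
$a^2\partial_tg^{jk}=\partial_tG^{jk}-2\omega G^{jk}$, and $|\omega-1|\le Ca^{-3}$. The $H^N$ bounds in (i)
and (ii) now follow from $\|W\|_N\le C\epsilon a^{-q}$. The $H^{N-2}$ bounds follow from \eqref{E:W1} and
\eqref{E:W2}.

\smallskip
\emph{Proof of (iii).} We have $\|\gamma^\infty\|_{N-1}\le C\epsilon$ and
$\|a\gamma_j-\gamma_j^\infty\|_{N-2}\le C\|h-h^\infty\|_{N-1}\le C\epsilon a^{-1}$. Moreover,
$(\partial_t+3)(\partial_t+2)a^{-1}=(2+\cO(r))a^{-1}$. By \eqref{E:n}, the function
$z=n_j-a^{-1}\gamma_j^\infty$ therefore satisfies
\[
 \|(\partial_t+3)(\partial_t+2)z\|_{N-2}\le C\epsilon a^{-2}.
\]
Two applications of \eqref{E:ODE} give $\|z\|_{N-2}+\|\dot z\|_{N-2}\le C\epsilon(1+t)a^{-2}$. Since
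$g_{0j}=\gamma_j^\infty+az$, this is (iii) for $H=1$. The factor $H^{-1}$ appears when we undo the
normalization of Section~\ref{SS:Wave}.

\smallskip
\emph{Proof of (iv).} We have $\partial_t\bard\Phi=a^{-\varkappa}\bard\psi_0$, which is bounded by
$C\epsilon a^{-\varkappa}$ in $H^{N-1}$. Integration in time gives the limit $\bard\Phi_\infty$, the first
estimate, and the bound $\|\bard\Phi\|_{N-1}\le C\epsilon$. Since $\vec\psi=a^{\varkappa-1}\bard\Phi$, this
bound and \eqref{E:W1} imply that $\|Z\|_{N-1}\le C\epsilon a^{\varkappa-1}$.

We now estimate the right-hand side of \eqref{E:psi}. The terms $\hat b^jX_j\psi_0$ and $\cO(Z^2)$ are
bounded by $C\epsilon a^{2\varkappa-2}$ in $H^{N-1}$. The remaining terms are $\hat m^{jk}X_j\psi_k$ and
$\cO(n_0,\dot n_0)$. They are bounded by $C\epsilon a^{-1}$ in $H^{N-1}$, and by
$C\epsilon\big(a^{\varkappa-2}+(1+t)a^{-2}\big)$ in $H^{N-2}$. Since $0<\varkappa<1$, we conclude that
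\[
 \|\dot\psi_0\|_{N-1}\le C\epsilon a^{\varkappa-1},\qquad
 \|\dot\psi_0\|_{N-2}\le C\epsilon a^{2\varkappa-2}.
\]
The remaining claims follow with $\Psi_\infty=\psi_0(0)+\int_0^\infty\dot\psi_0\,dt$.
\end{proof}

\appendix
\section{Sobolev-Moser Inequalities}\label{A:Sobolev}

We use the embedding $H^{k+2}(\T)\subset C^k(\T)$ and the following three standard inequalities; see
\cite[Chapter 13]{T}. If $0\le k\le l$ and $l\ge2$, then
\begin{equation}\label{E:Product}
 \|f_1f_2\|_k\le C\|f_1\|_l\|f_2\|_k .
\end{equation}
If $N\ge3$ and $|\vec\alpha|\le N$, then
\begin{equation}\label{E:Commutator}
 \|[\partial_{\vec\alpha},f_1]\partial_jf_2\|_0\le C\|f_1\|_N\|f_2\|_N .
\end{equation}
If $F$ is smooth on a compact convex set that contains the values of $U\in H^N$, then
\begin{equation}\label{E:Moser}
 \|F(U)\|_N\le C(1+\|U\|_N),
\end{equation}
where $C$ depends only on $N$, on $F$, and on the set.

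\end{document}
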